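\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{\bf A Brownian bridge proof of the optimal vanishing viscosity rate for uniformly convex Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chaintron and Daudin proved that the vanishing viscosity approximation of a uniformly convex Hamilton--Jacobi equation converges at the rate $O(\eps\log\eps)$. This note gives a short proof of their theorem. Adding an explicit Brownian bridge to the optimal diffusion cancels its noise and preserves its end point. The correction is centred and independent of the current state, so only its variance contributes to the cost. No regularisation, entropy bound or second-order estimate on the solutions is needed. The argument gives the sharp leading constant $d/(2\theta)$, where $d$ is the dimension and $\theta$ is the convexity constant, and it also covers terminal data that are only Lipschitz-continuous.
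\end{abstract}

\tableofcontents

\section{Introduction}

Consider a horizon $T>0$, a dimension $d\geq1$, and a terminal cost $g:\R^d\to\R$ that is Lipschitz-continuous and semiconcave. For $\eps\in(0,1/2]$, we compare the solution of
\begin{equation}\label{eq:HJBeps}
\begin{cases}
-\partial_t\varphi^\eps_t(x)+\cH(x,\nabla\varphi^\eps_t(x))=\frac{\eps}{2}\Delta\varphi^\eps_t(x),\\
\varphi^\eps_T(x)=g(x),
\end{cases}
\end{equation}
with the viscosity solution of
\begin{equation}\label{eq:HJB0}
\begin{cases}
-\partial_t\varphi^0_t(x)+\cH(x,\nabla\varphi^0_t(x))=0,\\
\varphi^0_T(x)=g(x).
\end{cases}
\end{equation}
Our hypotheses are those of Chaintron and Daudin \cite{CD25b}, and they are listed in Assumption \ref{ass:H}. Like them, we start from two classical facts \cite{Fri73,Lio82,CL83,CL84}, which hold for any Lipschitz-continuous $g$.
\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
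\item\label{F1} The solution $\varphi^\eps$ is continuous on $[0,T]\times\R^d$ and $\mathcal{C}^{1,2}$ on $[0,T)\times\R^d$. It is $L$-Lipschitz in $x$, for some $L$ independent of $\eps$.
\item\label{F2} As $\eps\to0$, $\varphi^\eps\to\varphi^0$ locally uniformly. The limit is Lipschitz in $(t,x)$, is $L$-Lipschitz in $x$, and satisfies \eqref{eq:HJB0} almost everywhere (a.e.).
\end{enumerate}

For a general Hamiltonian, the error $\varphi^\eps-\varphi^0$ can be as large as $\sqrt\eps$. It is much smaller when, for some $\theta>0$,
\begin{equation}\label{eq:theta}
\nabla^2_{pp}\cH(x,p)\geq\theta\,\mathrm{Id}\qquad\text{for all }x\in\R^d\text{ and }|p|\leq L.
\end{equation}

\begin{theorem}[Optimal rate]\label{thm:opt}
Under Assumption \ref{ass:H}, there is $C>0$, depending only on $d$, $T$ and the regularity constants of $(g,\cH)$, such that for all $\eps\in(0,1/2]$ and $(t,x)\in[0,T]\times\R^d$,
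\begin{equation}\label{eq:main}
\frac{d}{2\theta}\,\eps\log\eps-C\eps\;\leq\;\varphi^\eps_t(x)-\varphi^0_t(x)\;\leq\;C\eps .
\end{equation}
In particular, $\sup_{[0,T]\times\R^d}|\varphi^\eps-\varphi^0|\leq-C_{\log}\,\eps\log\eps$ for some $C_{\log}>0$ independent of $\eps$.
\end{theorem}

This is \cite[Theorem 1.2]{CD25b}, with the sharp pre-factor. The lower bound is printed there as $d\,\eps\log\eps-C\eps$. That inequality follows from \eqref{eq:main} whenever $\theta\geq1/2$, which includes the model case $\cH=|p|^2/2$. For each $\theta<1/2$, Proposition \ref{pro:example} gives a counterexample to it, so the dependence on $\theta$ cannot be avoided. A factor $1/\theta$ is indeed present in \cite[Proposition 2.4-(ii)]{CD25b}, and carrying it through the last step of their proof gives the pre-factor $d/\theta$. Theorem \ref{thm:opt} halves this constant.

Our contribution is the proof, which is contained in Section \ref{subsec:SC}. Besides \ref{F1}--\ref{F2}, it uses basic It\^o calculus and one Taylor expansion of $\cH$. Section \ref{subsec:Lip} removes the semiconcavity of $g$, and Section \ref{subsec:example} shows that the constant $d/(2\theta)$ is attained.

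\subsection{Earlier work}

The rate $O(\sqrt\eps)$ goes back to Fleming \cite{Fle64}, and to Crandall and Lions \cite{CL84} for viscosity solutions. The upper bound in \eqref{eq:main} is also classical \cite{Lio82}, so the difficulty lies in the lower bound.

For $\cH=|p|^2/2$, the rate $O(\eps\log\eps)$ was obtained in \cite{QSTY24} when $d=1$, and in \cite{CD25a} in any dimension. Liu, Tran and Yu \cite{LTY26} proved a two-sided bound with leading constant $d/2$ for this Hamiltonian, even in the presence of an oscillating periodic potential. They use the Cole--Hopf transform, which is specific to the quadratic case.

For general uniformly convex Hamiltonians, we know of two proofs. Chaintron and Daudin \cite{CD25b} regularise $\varphi^0$ by sup-convolution, and control its Laplacian through the entropy of a Fokker--Planck flow. Independently, Cirant and Goffi \cite{CG25} estimate $\partial_\eps\varphi^\eps$ on the torus by the adjoint method of Evans \cite{Eva10}. They combine weighted Hessian bounds with entropy and Fisher information bounds for the adjoint density. These methods have since been adapted to discounted equations \cite{WZ25} and to degenerate viscous limits \cite{Qi26}.

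\subsection{Stochastic control interpretation}\label{subsec:control}

The following picture guides the proof, although we will not rely on it. With the Lagrangian $\cL(x,a):=\sup_p\{-a\cdot p-\cH(x,p)\}$, one has
\begin{equation}\label{eq:control}
\varphi^\eps_t(x)=\inf_\alpha\E\bigg[\int_t^T\cL(X_s,\alpha_s)\,\dd s+g(X_T)\bigg],\qquad \dd X_s=\alpha_s\,\dd s+\sqrt\eps\,\dd B_s,\quad X_t=x,
\end{equation}
where $B$ is a Brownian motion and $\alpha$ is adapted, see \cite{FS06}. The same problem without noise has value $\varphi^0_t(x)$. To bound $\varphi^\eps-\varphi^0$ from below, we should therefore turn the optimal diffusion into an absolutely continuous path of almost the same cost.

The classical coupling, in the spirit of \cite{Fle64}, keeps the control and erases the noise. This moves the end point by $\sqrt\eps$, which explains the classical rate. However, the deterministic problem can be tested separately on each realisation of $B$, so \emph{the competitor may depend on the future of the noise}. We use this freedom to reach exactly the same end point.

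\subsection{Comparison with other methods}

The coupling replaces all of the following steps of \cite{CD25b}: the semiconcavity estimate on $\varphi^\eps$, the sup-convolution, the Fokker--Planck equation and its regularisation, the entropy identity, the Girsanov bound, and the separate treatment of times close to $t$ and to $T$. In contrast with \cite{CG25,Qi26}, the equation is never differentiated.

The ingredients of the coupling are familiar. We use the standard representation of the Brownian bridge as a Wiener integral \cite[Section 5.6.B]{KS91}. Spreading a displacement linearly along a path is the usual way of proving semiconcavity in the calculus of variations \cite{CS04}, and we do this for every increment of the noise. Adding an \emph{independent} bridge to a path is a known device in the small noise limit of Schr\"odinger problems, see e.g. \cite{BM20}, and Section \ref{subsec:Lip} follows that idea. A direct comparison of control problems has also replaced regularisation in recent work on mean-field control \cite{Mun26}. The step that appears to be new for this problem is to build the bridge backward in time from the driving noise itself, so that it removes the noise.

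\subsection{Extensions and open questions}

Proposition \ref{pro:Lip} gives the rate for Lipschitz terminal data and every Hamiltonian in Assumption \ref{ass:H}, uniformly up to time $T$. Such data are treated in \cite{CD25b} for $\cH=|p|^2/2$, and in \cite{CG25} on the torus with a constant that blows up as $t\to T$. We leave two questions aside.
\begin{itemize}
\item If the diffusion matrix depends on $x$, the future noise is no longer independent of the current state. Can the coupling be adapted, for instance to the setting of \cite{Qi26}?
\item For $\cH=|p|^\gamma$ with $\gamma>2$, can another way of spreading the noise recover or improve the rates of \cite{CG25}?
\end{itemize}

\section{Uniformly convex Hamiltonians}

Here are the hypotheses of \cite{CD25b}. The Hamiltonian is $\mathcal{C}^2$, and matrices carry the operator norm.

\begin{assumption}\label{ass:H}
\leavevmode
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
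\item\label{item:g} The function $g$ is Lipschitz-continuous, and $g-\frac\lambda2|\cdot|^2$ is concave for some $\lambda\geq0$.
\item\label{item:growth} For some $c,C_0>0$ and all $(x,p)$,
\[
c|p|^2-C_0\leq\cH(x,p)\leq c^{-1}|p|^2+C_0,\qquad|\nabla_x\cH(x,p)|\leq C_0(1+|p|).
\]
\item For each $R>0$, there is $K_R>0$ such that $|\nabla^2_{xx}\cH|+|\nabla^2_{xp}\cH|\leq K_R$ on $\{|p|\leq R\}$.
\item For each $R>0$, there are $\theta_R,\Theta_R>0$ such that $\theta_R\mathrm{Id}\leq\nabla^2_{pp}\cH\leq\Theta_R\mathrm{Id}$ on $\{|p|\leq R\}$.
\end{enumerate}
\end{assumption}

We set $K:=K_L$ and $\theta:=\theta_L$, in agreement with \eqref{eq:theta}. By \ref{item:growth}, $\cH$ and $\nabla_x\cH$ are bounded on $\{|p|\leq L+1\}$. Since $\cH$ is convex in $p$, it follows that $\nabla_p\cH$ is bounded on $\{|p|\leq L\}$.

\subsection{Proof outline}

Take $\cH=\theta|p|^2/2$, so that $\cL=|a|^2/(2\theta)$, and let $(X,\alpha)$ be optimal in \eqref{eq:control}. At time $r$, the noise displaces $X$ by $\sqrt\eps\,\dd B_r$. A controller who knows this in advance can produce the same displacement at constant speed during $[t-\eps,r]$. Summing over $r$, the extra velocity at time $s\geq t$ is
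\[
\xi_s=\sqrt\eps\int_s^T\frac{\dd B_r}{r-t+\eps},\qquad\text{with}\qquad\E|\xi_s|^2\leq\frac{d\,\eps}{s-t+\eps}.
\]
The path with velocity $\alpha+\xi$ that starts from $x+\eps\xi_t$ at time $t$ then ends at $X_T$. Hence
\[
\varphi^0_t(x+\eps\xi_t)\leq\int_t^T\frac{|\alpha_s+\xi_s|^2}{2\theta}\,\dd s+g(X_T).
\]
Now $\alpha_s$ depends on the noise before $s$, and $\xi_s$ depends on the noise after $s$. The cross term thus has mean zero, and
\[
\E\,\varphi^0_t(x+\eps\xi_t)\leq\varphi^\eps_t(x)+\frac{d\,\eps}{2\theta}\int_t^T\frac{\dd s}{s-t+\eps}.
\]
The left-hand side is $\varphi^0_t(x)+O(\eps)$, and the integral gives the logarithm. For a general Hamiltonian, Taylor's formula replaces the expansion of the square.

\subsection{Semiconcave setting}\label{subsec:SC}

To avoid discussing the regularity of $\cL$, we work with
\[
F(y,p,a):=\cH(y,p)+p\cdot a,\qquad Q(z,v):=\frac{(|v|+K|z|)^2}{2\theta}+\frac K2|z|^2.
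\]
Setting $M:=K/\theta+(T+1)(K+K^2/\theta)/2$, we have
\begin{equation}\label{eq:Q}
Q(z,0)\leq M|z|^2,\qquad Q(\sigma v,\pm v)\leq\Big(\frac1{2\theta}+M\sigma\Big)|v|^2\quad\text{for }0\leq\sigma\leq T+1.
\end{equation}

\begin{lemma}[Taylor inequality]\label{lem:Taylor}
Let $y,z,v,p,q\in\R^d$ with $|p|,|q|\leq L$, and let $a=-\nabla_p\cH(y,p)$. Then
\[
F(y+z,q,a+v)-F(y,p,a)\geq\nabla_x\cH(y,p)\cdot z+p\cdot v-Q(z,v).
\]
\end{lemma}

\begin{proof}
Put $w:=q-p$. Taylor's formula on the segment from $(y,p)$ to $(y+z,q)$ gives
\[
\cH(y+z,q)-\cH(y,p)\geq\nabla_x\cH(y,p)\cdot z-a\cdot w+\frac\theta2|w|^2-K|z||w|-\frac K2|z|^2.
\]
Add the identity $q\cdot(a+v)-p\cdot a=a\cdot w+p\cdot v+w\cdot v$, and use
\[
\frac\theta2|w|^2-(|v|+K|z|)|w|\geq-\frac{(|v|+K|z|)^2}{2\theta}.\qedhere
\]
\end{proof}

All the solutions agree at time $T$, so we fix $(t,x)\in[0,T)\times\R^d$. Brownian motions start from $0$ at time $t$. Let $Y$ be an It\^o process with $Y_t=x$ and $\dd Y_s=\beta_s\,\dd s+\sqrt\eps\,\dd B_s$, where $\E\int_t^T|\beta_s|\,\dd s<\infty$. Since $\partial_s\varphi^\eps+\frac\eps2\Delta\varphi^\eps=\cH(\cdot,\nabla\varphi^\eps)$, It\^o's formula gives
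\begin{equation}\label{eq:Ito}
\E\,g(Y_T)-\varphi^\eps_t(x)=\E\int_t^TF\big(Y_s,\nabla\varphi^\eps_s(Y_s),\beta_s\big)\,\dd s.
\end{equation}
Here the formula is applied on $[t,T']$, and we let $T'\uparrow T$ before taking expectations. The continuity and the gradient bound in \ref{F1} justify this limit and show that the stochastic integral has mean zero.

The \emph{optimal diffusion with viscosity $\eps$} is defined by
\begin{equation}\label{eq:X}
X_s=x+\int_t^s\alpha_r\,\dd r+\sqrt\eps\,B_s,\qquad\alpha_s:=-\nabla_p\cH(X_s,p_s),\qquad p_s:=\nabla\varphi^\eps_s(X_s).
\end{equation}
The drift is bounded, and it is locally Lipschitz in space, locally uniformly in $s<T$. So \eqref{eq:X} has a strong solution on $[t,T)$, which extends continuously to time $T$.

We first give a proof of the classical upper bound, by adding noise to this process.

\begin{lemma}[Upper bound]\label{lem:upper}
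For every $\eps\in(0,1/2]$,
\[
\varphi^\eps_t(x)-\varphi^0_t(x)\leq\Big(\frac\lambda2+MT\Big)\,d\,T\eps .
\]
\end{lemma}

\begin{proof}
Let $(X,\alpha,p)$ be the optimal diffusion with viscosity $\eta\in(0,\eps)$. Let $W$ be a Brownian motion independent of $B$, and set $Z:=\sqrt{\eps-\eta}\,W$. The process $X+Z$ has drift $\alpha$, and its noise is $\sqrt\eps$ times a Brownian motion. Write \eqref{eq:Ito} for $(\varphi^\eps,X+Z)$ and for $(\varphi^\eta,X)$, subtract, and apply Lemma \ref{lem:Taylor} with $(z,v)=(Z_s,0)$. The linear term has mean zero, because $Z$ is centred and independent of $X$. This leaves
\[
\varphi^\eps_t(x)-\varphi^\eta_t(x)\leq\E\big[g(X_T+Z_T)-g(X_T)\big]+\E\int_t^TQ(Z_s,0)\,\dd s.
\]
The first term is at most $\frac\lambda2\E|Z_T|^2$, by Jensen's inequality for $g-\frac\lambda2|\cdot|^2$ conditionally on $X_T$. We conclude by using \eqref{eq:Q} and $\E|Z_s|^2\leq d\,T\eps$, and then letting $\eta\to0$.
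\end{proof}

For the lower bound, we remove the noise instead.

\begin{proposition}[Lower bound]\label{pro:lower}
For every $\eps\in(0,1/2]$,
\[
\varphi^\eps_t(x)-\varphi^0_t(x)\geq-\frac{d\,\eps}{2\theta}\log\Big(1+\frac{T-t}{\eps}\Big)-\big(d\,MT+L\sqrt d\big)\eps .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the bridge.} Let $(X,\alpha,p)$ be the optimal diffusion with viscosity $\eps$. For $s\in[t,T]$, set
\[
\sigma_s:=s-t+\eps,\qquad\xi_s:=\sqrt\eps\int_s^T\frac{\dd B_r}{\sigma_r},\qquad Y_s:=X_s+\sigma_s\xi_s .
\]
The vector $\xi_s$ is a centred Gaussian with covariance $\eps(\sigma_s^{-1}-\sigma_T^{-1})\mathrm{Id}$, and it only involves increments of $B$ after time $s$. Therefore
\begin{equation}\label{eq:xi}
\xi_s\text{ is independent of }X_s,\qquad\E\,\xi_s=0,\qquad\E|\xi_s|^2\leq\frac{d\,\eps}{\sigma_s}.
\end{equation}
Write $\xi_s=I_T-I_s$, where $I_s:=\sqrt\eps\int_t^s\sigma_r^{-1}\dd B_r$ is continuous in $s$. The product rule gives $\sigma_sI_s=\int_t^sI_r\,\dd r+\sqrt\eps\,B_s$. The Brownian terms in $Y$ thus cancel, and
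\begin{equation}\label{eq:Y}
Y_s=x+\eps\xi_t+\int_t^s(\alpha_r+\xi_r)\,\dd r,\qquad Y_T=X_T.
\end{equation}

\emph{Step 2: the chain rule.} By \eqref{eq:Y} and \ref{F2}, the maps $s\mapsto Y_s$ and $s\mapsto\varphi^0_s(Y_s)$ are almost surely Lipschitz. For $s<T$, the law of $Y_s$ has a density, since $Y_s$ is the sum of $X_s$ and an independent non-degenerate Gaussian. By \ref{F2} and Fubini's theorem, almost surely and for a.e. $s$, the function $\varphi^0$ is then differentiable at $(s,Y_s)$ and satisfies \eqref{eq:HJB0} there. With $q_s:=\nabla\varphi^0_s(Y_s)$, the ordinary chain rule gives, path by path,
\begin{equation}\label{eq:chain}
g(X_T)-\varphi^0_t(x+\eps\xi_t)=\int_t^TF(X_s+\sigma_s\xi_s,\,q_s,\,\alpha_s+\xi_s)\,\dd s.
\end{equation}

\emph{Step 3: comparison.} Take expectations in \eqref{eq:chain}, and subtract \eqref{eq:Ito} written for $X$. The terminal costs cancel. Since $|p_s|,|q_s|\leq L$, Lemma \ref{lem:Taylor} with $(z,v)=(\sigma_s\xi_s,\xi_s)$ yields
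\[
\varphi^\eps_t(x)-\E\,\varphi^0_t(x+\eps\xi_t)\geq\int_t^T\E\Big[\big(\sigma_s\nabla_x\cH(X_s,p_s)+p_s\big)\cdot\xi_s-Q(\sigma_s\xi_s,\xi_s)\Big]\dd s.
\]
The factor in front of $\xi_s$ is a bounded function of $X_s$, so the linear term has mean zero by \eqref{eq:xi}. By \eqref{eq:Q} and \eqref{eq:xi},
\begin{equation}\label{eq:log}
\int_t^T\E\,Q(\sigma_s\xi_s,\xi_s)\,\dd s\leq\int_t^T\Big(\frac1{2\theta}+M\sigma_s\Big)\frac{d\,\eps}{\sigma_s}\,\dd s\leq\frac{d\,\eps}{2\theta}\log\Big(1+\frac{T-t}\eps\Big)+d\,MT\eps .
\end{equation}
Finally, $\E|\xi_t|^2\leq d$, so that $\E\,\varphi^0_t(x+\eps\xi_t)\geq\varphi^0_t(x)-L\sqrt d\,\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Since $\log(1+T/\eps)\leq\log(1+T)-\log\eps$, Lemma \ref{lem:upper} and Proposition \ref{pro:lower} give \eqref{eq:main}, with $C$ depending only on $(d,T,L,K,\theta,\lambda)$. The uniform estimate follows because $\eps\leq-\eps\log\eps/\log2$ for $\eps\leq1/2$.
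\end{proof}

\begin{rem}[Anticipation]
The process $Y$ in \eqref{eq:Y} is not adapted. This is harmless, because It\^o's formula is never applied to it. The gradient $q_s$ may also be correlated with $\xi_s$, but it does not appear on the right-hand side of Lemma \ref{lem:Taylor}. Eliminating $q_s$ is the only use of uniform convexity.
\end{rem}

\section{Lipschitz data and optimality}

\subsection{Lipschitz terminal data}\label{subsec:Lip}

Proposition \ref{pro:lower} did not use the semiconcavity of $g$. The upper bound can dispense with it too, at the price of a logarithm, if the added noise is replaced by a bridge.

\begin{proposition}[Two-sided bound]\label{pro:Lip}
Let Assumption \ref{ass:H} hold, except that $g$ is only Lipschitz-continuous. For all $\eps\in(0,1/2]$ and $(t,x)\in[0,T]\times\R^d$,
\[
|\varphi^\eps_t(x)-\varphi^0_t(x)|\leq\frac{d\,\eps}{2\theta}\log\Big(1+\frac{T-t}{\eps}\Big)+\big(d\,MT+L\sqrt d\big)\eps .
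\]
\end{proposition}

\begin{proof}
Only the upper bound remains to be proved. Take $\eta$, $X$ and $W$ as in the proof of Lemma \ref{lem:upper}, and now set
\[
\rho_s:=T-s+\eps,\qquad\zeta_s:=\sqrt{\eps-\eta}\int_t^s\frac{\dd W_r}{\rho_r},\qquad Z_s:=\rho_s\zeta_s .
\]
The process $\zeta$ is centred and independent of $X$, with $\E|\zeta_s|^2\leq d\,\eps/\rho_s$. Moreover, $Z_t=0$ and $\dd Z_s=-\zeta_s\,\dd s+\sqrt{\eps-\eta}\,\dd W_s$. Hence \eqref{eq:Ito} applies to $(\varphi^\eps,X+Z)$ with drift $\alpha-\zeta$. Subtract \eqref{eq:Ito} for $(\varphi^\eta,X)$, and use Lemma \ref{lem:Taylor} with $(z,v)=(\rho_s\zeta_s,-\zeta_s)$. The linear terms again have mean zero, so
\[
\varphi^\eps_t(x)-\varphi^\eta_t(x)\leq\E\big[g(X_T+\eps\zeta_T)-g(X_T)\big]+\int_t^T\E\,Q(\rho_s\zeta_s,-\zeta_s)\,\dd s.
\]
The first term is at most $L\sqrt d\,\eps$. The second is bounded as in \eqref{eq:log}, with $\rho$ in place of $\sigma$. It remains to let $\eta\to0$.
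\end{proof}

\subsection{An explicit solution and optimality of the constant}\label{subsec:example}

For $\theta=1$, the example of \cite[Proposition 3.4]{CD25b} reaches the constant $(d-1)/2$, with optimal end points that fill a sphere. We modify it so that they fill a ball.

\begin{proposition}[Sharp constant]\label{pro:example}
Let $\theta>0$, and take
\[
\cH(x,p)=\frac\theta2|p|^2,\qquad g(y)=\frac{(|y|-1)_+^2-|y|^2}{2\theta T}.
\]
Then Assumption \ref{ass:H} holds, and
\[
\varphi^\eps_0(0)-\varphi^0_0(0)=\frac d{2\theta}\,\eps\log\eps+O(\eps)\qquad\text{as }\eps\to0.
\]
\end{proposition}

\begin{proof}
As a function of $r=|y|$, $g$ has derivative $-\min(r,1)/(\theta T)$, which is bounded, non-positive and non-increasing. So $g$ is Lipschitz-continuous and concave. The conditions on $\cH$ are clear. The function $e^{-\theta\varphi^\eps/\eps}$ solves $\partial_tw+\frac\eps2\Delta w=0$ (Cole--Hopf transform), whence
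\[
\varphi^\eps_0(0)=-\frac\eps\theta\log\E\,e^{-\theta g(\sqrt\eps B_T)/\eps}
=\frac{d\,\eps}{2\theta}\log(2\pi\eps T)-\frac\eps\theta\log\int_{\R^d}\exp\Big[-\frac{(|y|-1)_+^2}{2\eps T}\Big]\dd y.
\]
As $\eps\downarrow0$, the last integral decreases to the volume of the unit ball. This gives both $\varphi^0_0(0)=0$, by \ref{F2}, and the expansion.
\end{proof}

\end{document}
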